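\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,lmodern}
\usepackage[colorlinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Tb}{\overline{\mathcal{T}}}
\newcommand{\leqc}{\preceq_c}
\newcommand{\dg}{\mathsf{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}
\title{On the Brenier--Strassen theorem without second moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

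\begin{abstract}
Gozlan and Juillet showed that two probability measures with finite second moments are joined by a canonical $1$-Lipschitz gradient map followed by a martingale. We construct such a map for an arbitrary source and an integrable target, and we give a sharp integral test on the tail of the target for its uniqueness: a tail $r^{-2}\log r$ is enough, a tail $r^{-2}(\log r)^{1+\eps}$ is not. For the cost $|\cdot|^p$ the map is still Lipschitz, with best constant $p/(2\sqrt{p-1})$. On $\CAT(\kappa)$ spaces we improve the known $1/2$-H\"older bound to a Lipschitz one.
\end{abstract}
\maketitle

\section{Introduction}
We write $\cP(\R^d)$ for the set of Borel probability measures on $\R^d$, and $\cP_k(\R^d)$ for those with a finite moment of order $k$. A \emph{coupling} of $\mu$ and $\nu$ is a pair of random vectors $(X,Y)$ with $X\sim\mu$ and $Y\sim\nu$. Its law is a \emph{transport plan}, and $C(\mu,\nu)$ is the set of these plans. The Euclidean norm and scalar product are $|x|$ and $x\cdot y$, and $W_p(\mu,\nu)\in[0,+\infty]$ is the infimum of $\E[|X-Y|^p]^{1/p}$ over couplings. For $\eta,\nu\in\cP_1(\R^d)$, the relation $\eta\leqc\nu$ means that $\int f\,d\eta\le\int f\,d\nu$ for all convex $f$, and $B_\nu=\{\eta:\eta\leqc\nu\}$. A \emph{potential} is a lower semi-continuous convex function $f:\R^d\to\R\cup\{+\infty\}$ that is finite somewhere. Its subdifferential is $\partial f$ and its Legendre transform is $f^*$.

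\subsection{Structured couplings and moment assumptions}
Brenier's theorem \cite{Bre} sends an absolutely continuous $\mu$ onto $\nu$ by the gradient of a convex function. Strassen's theorem \cite{Str} joins $\mu$ to $\nu$ by a martingale when $\mu\leqc\nu$. Gozlan and Juillet \cite[Theorem 1.2]{GJ} combined the two. For $\mu,\nu\in\cP_2(\R^d)$, they proved that the couplings minimizing $\E[|X-\E[Y|X]|^2]$ satisfy
\begin{equation}\label{eq:GJ}
\E[Y|X]=\nabla\varphi(X),
\end{equation}
where $\varphi$ is a convex function, built from a dual optimizer, whose gradient is $1$-Lipschitz. Moreover $\nabla\varphi_\#\mu$ is the $W_2$-projection of $\mu$ on $B_\nu$.

This theorem has been extended in three directions. Backhoff-Veraguas, Beiglb\"ock and Pammer \cite[Theorem 1.4]{BBP} proved it for $\mu\in\cP_2(\R^d)$ and $\nu\in\cP_1(\R^d)$. Beiglb\"ock, Pammer, Riess and Schrott \cite{BPRS} obtained an optimal map for strictly convex costs. Gozlan, Malamut and Ohta \cite{GMO} treated the quadratic cost on $\CAT(\kappa)$ spaces. All these results concern minimization problems with a finite value.

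Brenier's theorem needs no such restriction. McCann \cite{McC} showed that the monotone map exists and is unique without any moment, even if all plans have infinite cost. Our main purpose is to decide to what extent this is true for \eqref{eq:GJ}.

\subsection{In between McCann and Strassen}
A \emph{cost} will be a strictly convex $\mathcal C^1$ function $\theta:\R^d\to[0,+\infty)$ with $\theta(0)=0$ and $\theta(u)/|u|\to\infty$ at infinity. The main examples are $\theta_p(u)=|u|^p/p$, $1<p<\infty$. For $\mu\in\cP(\R^d)$ and $\nu\in\cP_1(\R^d)$, the barycentric transport cost of \cite{GRST} is
\[
\Tb_\theta(\nu|\mu)=\inf\E\big[\theta(X-\E[Y|X])\big]\in[0,+\infty],
\]
the infimum being over couplings. Given a potential $f$, set
\[
Qf(x)=\min_{y\in\R^d}\{f(y)+\theta(x-y)\},
\]
and let $T_f(x)$ be the unique minimizer. It is characterized by
\begin{equation}\label{eq:prox}
y=T_f(x)\iff\nabla\theta(x-y)\in\partial f(y).
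\end{equation}
In particular $T_f$ has a closed graph and is Borel. For $\theta=\theta_2$ it is Moreau's proximal map \cite{Mor}, so $T_f=\nabla\varphi$ with $\varphi=(f+|\cdot|^2/2)^*$. The following first order condition keeps its meaning when the cost is infinite.

\begin{defi}
A coupling $(X,Y)$ of $\mu$ and $\nu$ is \emph{calibrated} by a potential $f$ if
\[
\nabla\theta(X-\E[Y|X])\in\partial f(Y)\qquad\text{a.s.}
\]
In this case we call $T_f$ a \emph{Brenier--Strassen map} from $\mu$ to $\nu$.
\end{defi}

\begin{prop}\label{prop:basic}
Let $\theta$ be a cost, $\mu\in\cP(\R^d)$ and $\nu\in\cP_1(\R^d)$.
\begin{itemize}
\item[(a)] If $(X,Y)$ is calibrated by $f$, then almost surely
\begin{equation}\label{eq:slack}
\E[Y|X]=T_f(X)\quad\text{and}\quad\theta(X-\E[Y|X])=Qf(X)-\E[f(Y)|X].
\end{equation}
If in addition $f\in L^1(\nu)$, then $(X,Y)$ is optimal.
\item[(b)] If $\Tb_\theta(\nu|\mu)<\infty$, then optimal couplings exist. Each of them is calibrated, and they all have the same map $x\mapsto\E[Y|X=x]$, up to $\mu$-null sets.
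\end{itemize}
\end{prop}

To measure tails we use \emph{weights}, by which we mean non-decreasing functions $w:(0,\infty)\to[1,\infty)$ with $w(2r)/w(r)\to1$ as $r\to\infty$. We consider the condition
\begin{equation}\label{eq:tail}
\nu(\{y:|y|>r\})=O\big(r^{-p}\,w(r)^{p-1}\big),\qquad r\to\infty,
\end{equation}
together with the integral test
\begin{equation}\label{eq:test}
\int_1^\infty\frac{dr}{r\,w(r)}=+\infty.
\end{equation}
Here is our main result. It is new already for $p=2$.

\begin{thm}\label{thm:main}
Let $1<p<\infty$ and $\theta=\theta_p$. Let $\mu\in\cP(\R^d)$ be arbitrary and $\nu\in\cP_1(\R^d)$.
\begin{itemize}
\item[(a)] There are a potential $f$ and a coupling $(X,Y)$ of $\mu$ and $\nu$ calibrated by $f$. Thus $(T_f(X),Y)$ is a martingale and $(T_f)_\#\mu\leqc\nu$.
\item[(b)] Every Brenier--Strassen map is Lipschitz on $\R^d$ with constant
\[
L_p=\frac{p}{2\sqrt{p-1}},
\]
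and this constant is the best possible when $d\ge2$. For $p=2$ the map is the $1$-Lipschitz gradient of a convex function.
\item[(c)] If $\Tb_\theta(\nu|\mu)<\infty$, then $f$ in {\rm(a)} can be chosen so that a coupling is optimal if and only if $\E[Y|X]=T_f(X)$ a.s. The measure $(T_f)_\#\mu$ is then the unique minimizer of $W_p(\mu,\cdot)$ on $B_\nu$.
\item[(d)] All Brenier--Strassen maps from $\mu$ to $\nu$ coincide on $\supp\mu$ in each of the following cases:
\begin{itemize}
\item[(i)] $p\le2$, and $\nu$ satisfies \eqref{eq:tail} for a weight satisfying \eqref{eq:test};
\item[(ii)] $\mu\in\cP_p(\R^d)$; in this case every $f$ as in {\rm(a)} belongs to $L^1(\nu)$, and $\Tb_\theta(\nu|\mu)=\int Qf\,d\mu-\int f\,d\nu$;
\item[(iii)] $d=1$.
\end{itemize}
\item[(e)] The test \eqref{eq:test} is sharp. If $d\ge2$ and the weight $w$ fails \eqref{eq:test}, then there are measures $\mu\leqc\nu$, both with tails as in \eqref{eq:tail}, and two Brenier--Strassen maps from $\mu$ to $\nu$ that send $\mu$ to different measures. Both maps have finite cost.
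\end{itemize}
\end{thm}

\begin{rem}Let us comment on the quadratic case.
\begin{itemize}
\item[-] For $\mu\in\cP_2(\R^d)$ we recover \cite[Theorem 1.2]{GJ}, whose dual optimizer is $2f$, and \cite[Theorem 1.4]{BBP}.
\item[-] The choice $w=1$ shows that, if $\nu\in\cP_2(\R^d)$, then \emph{every} probability measure $\mu$ has exactly one Brenier--Strassen map to $\nu$. This is the analogue of McCann's theorem. The assumption $\nu\in\cP_1(\R^d)$ in {\rm(a)} is the one under which $\E[Y|X]$ and $B_\nu$ are defined.
\item[-] The threshold for uniqueness lies slightly beyond $\cP_2(\R^d)$. Uniqueness holds for tails $O(r^{-2}\log r)$, and it can fail for tails $O(r^{-2}(\log r)^{1+\eps})$.
\item[-] For $d\ge2$, $k\ge0$ and $l\ge1$, uniqueness holds on the whole of $\cP_k(\R^d)\times\cP_l(\R^d)$ if and only if $\max(k,l)\ge2$.
\end{itemize}
\end{rem}

The next corollary shows that the map of Theorem \ref{thm:main} is the only possible continuous extension of the classical one.

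\begin{cor}\label{cor:stab}
Assume one of the conditions of Theorem \ref{thm:main}~{\rm(d)}, and let $T$ be the Brenier--Strassen map from $\mu$ to $\nu$. Let $\mu_n\to\mu$ weakly, let $W_1(\nu_n,\nu)\to0$, and let $T_n$ be a Brenier--Strassen map from $\mu_n$ to $\nu_n$. Then $(\Id,T_n)_\#\mu_n\to(\Id,T)_\#\mu$ weakly, and $W_1((T_n)_\#\mu_n,T_\#\mu)\to0$.
\end{cor}

For instance, let $\mu_n,\nu_n$ be the empirical measures of i.i.d.\ samples from $\mu$ and from $\nu\in\cP_2(\R^d)$. Then the $W_2$-projection of $\mu_n$ on $B_{\nu_n}$ converges almost surely, however heavy the tail of $\mu$ may be.

\subsection{Further results and plan of the paper}
Section \ref{sec:lip} computes the best Lipschitz constant for an arbitrary cost $\theta$, which gives Item (b) of Theorem \ref{thm:main}.

In Section \ref{sec:cat} we carry the Lipschitz estimate over to $\CAT(0)$ spaces for all $p>1$. For $\kappa>0$ we show that the map of \cite{GMO}, proved there to be $1/2$-H\"older, is Lipschitz.

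Section \ref{sec:example} contains the example proving Item (e), and Section \ref{sec:lit} discusses earlier work and the ideas that we borrow.

The remaining proofs are in Section \ref{sec:proofs}. The main one is that of uniqueness under \eqref{eq:test}.

\section{Link with $\delta$-monotone maps}\label{sec:lip}
Proposition \ref{prop:basic}, whose proof does not depend on this section, is taken for granted here. For a cost $\theta$, put
\[
L(\theta)=\sup_{u\ne u'}\frac{|\nabla\theta(u)-\nabla\theta(u')|\,|u-u'|}{(\nabla\theta(u)-\nabla\theta(u'))\cdot(u-u')}\in[1,+\infty].
\]
In the terminology of \cite{Kov}, $L(\theta)\le1/\delta$ says that $\nabla\theta$ is $\delta$-monotone. This property characterizes the costs with a uniform Lipschitz bound.

\begin{thm}\label{thm:lip}
Let $\theta$ be a cost.
\begin{itemize}
\item[(a)] If $L(\theta)<\infty$, then $T_f$ is $L(\theta)$-Lipschitz for every potential $f$.
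\item[(b)] If $L<L(\theta)$, there are two-point measures $\mu,\nu$ whose optimal map $x\mapsto\E[Y|X=x]$ is not $L$-Lipschitz on $\supp\mu$.
\item[(c)] If $d\ge2$ then $L(\theta_p)=L_p$. If $d=1$ then $L(\theta)=1$.
\end{itemize}
\end{thm}

\begin{proof}
(a) By \eqref{eq:prox} and the monotonicity of $\partial f$, it suffices to show that
\begin{equation}\label{eq:two}
\big(\nabla\theta(x-y)-\nabla\theta(x'-y')\big)\cdot(y-y')\ge0\ \Longrightarrow\ |y-y'|\le L(\theta)|x-x'|.
\end{equation}
Put $a=y-y'$, $s=(x-y)-(x'-y')$ and $n=\nabla\theta(x-y)-\nabla\theta(x'-y')$, so that $x-x'=a+s$. We may assume $a,s\neq0$. The angle between $a$ and $n$ is at most $\pi/2$. The angle between $n$ and $s$ is at most $\beta=\arccos(1/L(\theta))$. Hence $a\cdot s\ge-|a||s|\sin\beta$, and
\[
|a+s|^2\ge|a|^2-2|a||s|\sin\beta+|s|^2\ge|a|^2\cos^2\beta .
\]

(b) If $L<1$, take $\mu=\nu$. Otherwise choose $u,u'$ such that the angle $\beta\in(0,\pi/2)$ between $s=u-u'$ and $n=\nabla\theta(u)-\nabla\theta(u')$ satisfies $1/\cos\beta>L$. Let $m$ be a unit vector with $m\cdot n=0$ and $m\cdot s=|s|\sin\beta$, and put $a=-|s|m/\sin\beta$. Then $|a+s|=|a|\cos\beta$. Consider
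\[
\mu=\tfrac12(\delta_{a+u}+\delta_{u'}),\qquad\nu=\tfrac12(\delta_a+\delta_0),\qquad f(y)=\max(\nabla\theta(u)\cdot y,\nabla\theta(u')\cdot y).
\]
The two linear forms defining $f$ agree at $0$ and at $a$. So the coupling $a+u\mapsto a$, $u'\mapsto0$ is calibrated by $f$, and it is optimal by Proposition \ref{prop:basic}. It multiplies the distance between the two points by $1/\cos\beta$.

(c) The case $d=1$ is clear, so let $d\ge2$. At $u\ne0$, the Hessian of $\theta_p$ is a positive multiple of a symmetric matrix $H$ with eigenvalues $1$ and $p-1$. Since $H^2+(p-1)\Id=pH$,
\[
p\,Hs\cdot s=|Hs|^2+(p-1)|s|^2\ge2\sqrt{p-1}\,|Hs||s|.
\]
This is a case of Kantorovich's inequality. We integrate it along a segment $[u',u]$ avoiding $0$, with $s=u-u'$, and get
\[
|\nabla\theta_p(u)-\nabla\theta_p(u')||s|\le L_p(\nabla\theta_p(u)-\nabla\theta_p(u'))\cdot s.
\]
By continuity this holds for all $u,u'$, so $L(\theta_p)\le L_p$. Conversely, $\sqrt{p-1}$ lies between the eigenvalues of $H$, so some $s\neq0$ satisfies $|Hs|=\sqrt{p-1}\,|s|$. The pairs $(u+\eps s,u)$ with $\eps\to0$ give $L(\theta_p)\ge L_p$.
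\end{proof}

\section{A Lipschitz theorem in $\CAT(\kappa)$ spaces}\label{sec:cat}
Let $(E,\dg)$ be a complete separable $\CAT(\kappa)$ space. By scaling we take $\kappa\in\{0,1\}$. The order $\leqc$ on $\cP_1(E)$ is defined with lower semi-continuous, geodesically convex test functions $E\to\R\cup\{+\infty\}$ that are bounded from below. Given $\mu,\nu\in\cP_1(E)$, consider
\begin{equation}\label{eq:catpb}
\inf\Big\{\int\dg^p\,d\pi:\ \pi\in C(\mu,\eta),\ \eta\leqc\nu\Big\}.
\end{equation}
For $\kappa=1$ we assume, as in \cite{GMO}, that $\nu$ is concentrated on a closed convex set $D$ with
\begin{equation}\label{eq:rho}
\rho:=\sup\{\dg(x,y):x\in\supp\mu,\ y\in D\}<\pi/2.
\end{equation}
Every $\eta\leqc\nu$ is then concentrated on $D$. For $p=2$ and $\mu,\nu\in\cP_2(E)$, it is proved in \cite{GMO} that \eqref{eq:catpb} has a unique minimizer. It is induced by a map which is $1$-Lipschitz if $\kappa=0$ and $1/2$-H\"older if $\kappa=1$.

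\begin{thm}\label{thm:cat}\
\begin{itemize}
\item[(a)] Let $\kappa=0$ and $1<p<\infty$. If \eqref{eq:catpb} is finite, it has a unique minimizer, and this plan is induced by an $L_p$-Lipschitz map on $\supp\mu$.
\item[(b)] Let $\kappa=1$ and $p=2$, and assume \eqref{eq:rho}. Then the minimizer is induced by a map $T$ such that
\[
\sin\frac{\dg(T(x),T(x'))}2\le\frac1{\cos\rho}\,\sin\frac{\dg(x,x')}2,\qquad x,x'\in\supp\mu.
\]
In particular $T$ is Lipschitz with constant $\pi/(2\cos\rho)$.
\end{itemize}
\end{thm}

We use Reshetnyak's majorization theorem \cite{Res}. Take a closed rectifiable curve in $E$, of length less than $2\pi$ if $\kappa=1$. The theorem provides a possibly degenerate convex region $F$ of the plane ($\kappa=0$) or of the unit sphere ($\kappa=1$), and a $1$-Lipschitz map $F\to E$ that sends the boundary of $F$ onto the curve and preserves its arc length.

\begin{proof}
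\textit{Step 1 - Reduction to the model surface.}
Let $\pi^\circ$ be a minimizer, and let $(x,y),(x',y')\in\supp\pi^\circ$ with $y\ne y'$. Let $(\gamma_t)_{t\in[0,1]}$ be the geodesic from $y$ to $y'$. We claim that
\begin{equation}\label{eq:swap}
\dg(x,y)^p+\dg(x',y')^p\le\dg(x,\gamma_t)^p+\dg(x',\gamma_{1-t})^p,\qquad t\in[0,1].
\end{equation}
Let $(X,Y)$ and $(X',Y')$ be independent, with the law $\pi^\circ$ conditioned on small neighborhoods of $(x,y)$ and $(x',y')$ respectively. Let $G$ be the geodesic from $Y$ to $Y'$. It is unique and depends continuously on its endpoints. For small $\eps>0$,
\[
\pi^\circ+\eps\big[\mathrm{Law}(X,G_t)+\mathrm{Law}(X',G_{1-t})-\mathrm{Law}(X,Y)-\mathrm{Law}(X',Y')\big]
\]
is a probability measure with first marginal $\mu$. It is admissible, because $f(G_t)+f(G_{1-t})\le f(Y)+f(Y')$ for convex $f$. Comparing its cost with that of $\pi^\circ$ and shrinking the neighborhoods gives \eqref{eq:swap}.

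We now apply Reshetnyak's theorem to the quadrilateral $x,y,y',x'$. In case (b), the inequality to be proved between $\dg(y,y')$ and $\dg(x,x')$ is trivial unless $\dg(x,x')<\pi-2\rho$. In that case the perimeter is less than $2\pi$, since $\dg(y,y')\le2\rho$. A boundary arc of $F$ that is mapped onto a geodesic is itself a geodesic. We thus obtain a quadrilateral in the model surface with the same four side lengths, for which the right-hand side of \eqref{eq:swap} is at least as large. So we may assume that the four points lie in the model surface.

\medskip
\noindent\textit{Step 2 - The estimate.}
In the plane, the derivative of \eqref{eq:swap} at $t=0$ is the hypothesis of \eqref{eq:two} for $\theta_p$. Hence $|y-y'|\le L_p|x-x'|$.

On the unit sphere of $\R^3$, put $c=x\cdot y$ and $c'=x'\cdot y'$, which lie in $[\cos\rho,1]$. Put $k=K(c)$ and $k'=K(c')$, where $K(\cos r)=r/\sin r\ge1$. The derivative of \eqref{eq:swap} at $t=0$ gives
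\[
k(x-cy)\cdot y'+k'(x'-c'y')\cdot y\le0.
\]
Let $e=y'-y$ and $\xi=x'-x$. Write $\bar k=(k+k')/2$, and define $\bar x,\bar y$ likewise. The last inequality reads
\[
\tfrac12(kc+k'c')|e|^2\le\bar k\,\xi\cdot e+(k'-k)\,\bar x\cdot e.
\]
For $0<r<\pi/2$ we have $-K'(\cos r)=(\sin r-r\cos r)/\sin^3r\in[0,1]$. Also $c'-c=\bar x\cdot e+\xi\cdot\bar y$. So there is $m\in[0,1]$ with
\[
(k'-k)\,\bar x\cdot e=-m(\bar x\cdot e+\xi\cdot\bar y)\,\bar x\cdot e\le\tfrac14(\xi\cdot\bar y)^2.
\]
Put $\xi_1=\xi\cdot e/|e|$. Since $\bar y\cdot e=0$ and $|\bar y|\le1$, we have $(\xi\cdot\bar y)^2\le|\xi|^2-\xi_1^2$. Dividing by $\bar k\ge1$, we find that if $|e|\ge|\xi|$, then
\[
|e|^2\cos\rho\le\xi_1|e|+\tfrac14(|\xi|-\xi_1)(|\xi|+\xi_1)\le|\xi||e|.
\]
Thus $|e|\cos\rho\le|\xi|$ in all cases, which is the inequality of (b).

For both values of $\kappa$, the set $\supp\pi^\circ$ is therefore the graph of a Lipschitz map. By completeness its domain is $\supp\mu$. The average of two minimizers is a minimizer, hence is also carried by a graph. This gives uniqueness.

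\medskip
\noindent\textit{Step 3 - Existence in {\rm(a)}.}
Replace the conditional laws of an admissible plan by their barycenters. By Jensen's inequality in $\CAT(0)$ spaces \cite[Theorem 6.2]{Stu}, the plan stays admissible and its cost does not increase. So there is a minimizing sequence of maps $T_n$. The pointwise midpoint $M$ of $T_n$ and $T_m$ is admissible too. Comparison triangles give $u,v\in L^p(\mu;\R^2)$ with
\[
|u|=\dg(\cdot,T_n),\quad|v|=\dg(\cdot,T_m),\quad|u-v|=\dg(T_n,T_m),\quad|u+v|/2\ge\dg(\cdot,M).
\]
By the uniform convexity of $L^p(\mu;\R^2)$, $\int\dg(T_n,T_m)^p\,d\mu\to0$ as $n,m\to\infty$. A subsequence of $(T_n)$ then converges $\mu$-a.e. By Fatou's lemma its limit is admissible and optimal.
\end{proof}

\section{Example of a pair with two Brenier--Strassen maps}\label{sec:example}
In this section we prove Item (e) of Theorem \ref{thm:main} in a more precise form. It is enough to work in $\R^2\subset\R^d$.

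\begin{thm}\label{thm:example}
Let $\theta=\theta_p$ with $1<p<\infty$, and let $w$ be a weight that fails \eqref{eq:test}. There are $\mu,\nu\in\cP_1(\R^2)$, both with tails as in \eqref{eq:tail}, that admit a martingale coupling $(X,Y')$ and a calibrated coupling $(X,Y)$ of finite cost with $|\E[Y|X]|<|X|$ a.s.
\end{thm}

A martingale coupling is calibrated by $f=0$, with map $\Id$. The map of $(X,Y)$ strictly decreases the first moment, so Item (e) follows.

\begin{proof}
\textit{Step 1 - The sequences.}
For $n\ge0$, put
\[
s_n=\max_{0\le k\le n}\frac{2^k}{w(2^k)},\qquad a_n=s_n^{p-1},\qquad j_n=\frac{c_0}{2^na_n},\qquad m_n=j_n+j_{n-1},
\]
where $j_{-1}=0$ and $c_0$ is such that $\sum_nj_n=1/2$. We have $s_n\le s_{n+1}\le2s_n$, and so $2\le j_n/j_{n+1}\le2^p$. Since \eqref{eq:test} fails, $\sum_k1/w(2^k)<\infty$. As $2^{-n}s_n\le\sum_{k\le n}2^{k-n}/w(2^k)$, it follows that $\sum_n2^{-n}s_n<\infty$. Therefore the sequence
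\[
K_n=\sum_{k=0}^nm_ka_ks_k=\sum_{k=0}^nm_ks_k^p
\]
is bounded. We set $K_{-1}=0$ and, for $n\geq 0$, $\tau_n=K_n/j_n$.

Let $e_n=(1,0)$ for even $n$ and $e_n=(0,1)$ for odd $n$. Define points $y_n\in[0,\infty)^2$ and numbers $t_n$ by $y_0=0$, $t_0=0$ and
\begin{equation}\label{eq:yn}
y_{n+1}-y_n=\tau_n\Big(\frac{e_n}{a_n}+\frac{e_{n+1}}{a_{n+1}}\Big),\qquad t_{n+1}-t_n=\tau_n.
\end{equation}
Since $\tau_n/a_n=2^nK_n/c_0$, we have $|y_n|=O(2^n)$.

\medskip
\noindent\textit{Step 2 - The potential.}
Let
\[
f=\sup_{n\ge0}g_n,\qquad g_n(y)=t_n+a_n(|y\cdot e_n|-y_n\cdot e_n).
\]
By \eqref{eq:yn}, $g_n(y_{k+1})-g_n(y_k)=\tau_ka_n/a_{k'}$, where $k'\in\{k,k+1\}$ has the parity of $n$. This is at most $\tau_k$ if $k\ge n$, and at least $\tau_k$ if $k<n$. So $k\mapsto g_n(y_k)-t_k$ is maximal at $k=n$, where it vanishes. Hence $f(y_n)=g_n(y_n)=t_n$ for all $n$, and $f$ is a potential. The functions $f$ and $g_n$ are invariant under the four matrices $S=\mathrm{diag}(\pm1,\pm1)$. Consequently
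\begin{equation}\label{eq:sub}
a_nSe_n\in\partial g_n(Sy_n)\subset\partial f(Sy_n).
\end{equation}

\medskip
\noindent\textit{Step 3 - The couplings.}
Let $(N,N')$ be a pair of random integers with
\[
\PP(N=n,N'=n+1)=\PP(N=n+1,N'=n)=j_n,\qquad n\ge0.
\]
Both $N$ and $N'$ have law $(m_n)$. Let $S$ be independent of $(N,N')$ and uniform among the four sign matrices. Put
\[
X=(y_N\cdot e_N+s_N)\,Se_N,\qquad Y=Sy_N,\qquad Y'=Sy_{N'}.
\]
Let $\mu$ be the law of $X$, and $\nu$ the common law of $Y$ and $Y'$. Both $|X|$ and $|Y|$ are at most a constant times $2^N$, and
\[
\PP(N\ge n)=O(j_n)=O\big(2^{-np}w(2^n)^{p-1}\big).
\]
So $\mu$ and $\nu$ satisfy \eqref{eq:tail}, and in particular have finite first moments.

The numbers $y_n\cdot e_n+s_n$ are positive and strictly increasing along each parity class. Thus $X$ generates the same $\sigma$-field as $(N,Se_N)$. Given $(X,N')$, the other sign of $S$ is still uniform. Therefore
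\[
\E[Y|X]=(y_N\cdot e_N)\,Se_N=X-s_NSe_N .
\]
In particular $|\E[Y|X]|<|X|$. We have $\nabla\theta_p(s_NSe_N)=a_NSe_N$, so \eqref{eq:sub} shows that $f$ calibrates $(X,Y)$. The cost of this coupling is $\lim_nK_n/p<\infty$.

Finally, \eqref{eq:yn} gives
\[
\E[(y_{N'}-y_n)\cdot e_n\,|\,N=n]=\frac{K_n-K_{n-1}}{m_na_n}=s_n.
\]
Hence $\E[Y'|X]=X$.
\end{proof}

\begin{rem}Take $p=2$ and $w(r)=\log^2(e+r)$.
\begin{itemize}
\item[-] Condition both couplings on the event $\{N\le n\}$, which depends only on $X$. This gives finitely supported calibrated couplings, which are optimal by Proposition \ref{prop:basic}. Their marginals tend to $\mu$ and $\nu$ in $W_k$ for every $k\in[1,2)$. The corresponding projections tend to $\mu$ in one case and to $(T_f)_\#\mu\neq\mu$ in the other. So the projection of \cite{GJ} has no continuous extension to $\cP_k(\R^2)\times\cP_k(\R^2)$ for $k<2$.
\item[-] By \eqref{eq:slack} and the argument of \cite[Section 3.1]{GJ}, the law of $(X,Y)$ is $c_2$-monotone in the sense of that paper. It has finite cost and is not optimal. For the classical quadratic cost this cannot happen \cite{Pra,ST}.
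\end{itemize}
\end{rem}

\section{Discussion of the literature}\label{sec:lit}
\begin{enumerate}
\item Calibration is a known kind of condition. Identity \eqref{eq:slack} is the complementary slackness of \cite{GJ,BPRS} with the integrability of $f$ dropped. By Rockafellar's theorem, calibration is also the barycentric case of the $C$-cyclical monotonicity of Ehrlacher, Lelotte and Nenna \cite{ELN}. Proofs of the theorem of \cite{GJ} by monotonicity appear in \cite{BBP,BPa}. Proposition \ref{prop:basic} adapts the perturbation of Gangbo and McCann \cite{GM}, and our existence proof follows McCann's compactness scheme \cite{McC}.
\item The main new points are Items (d)(i) and (e) of Theorem \ref{thm:main}. The dual attainment theorem of \cite{BPRS} assumes a bound on the cost which, for $\theta_p$, forces $\mu\in\cP_p(\R^d)$. Without integrable potentials we have to truncate, as Schachermayer and Teichmann \cite{ST} do in the classical problem. Here truncation does not commute with taking barycenters, and the resulting error has to be estimated. Our cut-off function is borrowed from the proofs of volume criteria for parabolicity; see \cite{Gri}. Monotone plans that are not optimal were known for discontinuous weak costs \cite{BPb} and for several marginals \cite{Pet}.
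\item For $\mu,\nu\in\cP_p(\R^d)$, the $W_p$-projection on $B_\nu$ was studied in \cite{ACJ}, and its continuity with respect to $W_p$ was proved in \cite{AJ}. On the line it does not depend on $p$, it has an explicit quantile formula, and the map is $1$-Lipschitz \cite{ACJ,BBPb}. Our proof of (d)(iii) is inspired by that formula. We know of no earlier Lipschitz bound for $p\ne2$ and $d\ge2$.
\item We leave two questions open. For $p>2$, we do not determine the exact uniqueness threshold when $\mu\notin\cP_p(\R^d)$. In $\CAT(0)$ spaces, we do not treat infinite costs.
\end{enumerate}

\section{Proofs}\label{sec:proofs}
We shall use Rockafellar's theorem \cite[Theorem 24.8]{Roc}. A non-empty set $\Gamma\subset\R^d\times\R^d$ is contained in $\{(z,y):z\in\partial f(y)\}$ for some potential $f$ if and only if it is cyclically monotone, that is,
\begin{equation}\label{eq:cm}
\sum_{i=1}^nz_i\cdot(y_{i+1}-y_i)\le0
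\end{equation}
for all $(z_1,y_1),\dots,(z_n,y_n)\in\Gamma$. Indices are taken modulo $n$.

\subsection{Proof of the existence of calibrated couplings}
In this subsection $\theta$ is an arbitrary cost.

\begin{lem}\label{lem:face}
Let $f$ be a potential, $Y$ an integrable random vector and $\mathcal G$ a $\sigma$-field. Let $Z$ be $\mathcal G$-measurable with $Z\in\partial f(Y)$ a.s. Then $M=\E[Y|\mathcal G]$ satisfies $Z\in\partial f(M)$ and $\E[f(Y)|\mathcal G]=f(M)$ a.s.
\end{lem}

\begin{proof}
The set $\{y:z\in\partial f(y)\}=\partial f^*(z)$ is closed and convex. On it, $f$ coincides with the affine function $y\mapsto z\cdot y-f^*(z)$. The conditional law of $Y$ given $\mathcal G$ is a.s.\ concentrated on $\partial f^*(Z)$, and both claims follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basic}]
(a) Lemma \ref{lem:face} and \eqref{eq:prox} give \eqref{eq:slack}. For any other coupling $(X,Y')$, Jensen's inequality yields
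\[
Qf(X)\le\theta(X-\E[Y'|X])+\E[f(Y')|X].
\]
If $f\in L^1(\nu)$, we take expectations and compare with \eqref{eq:slack}. This shows that $(X,Y)$ is optimal.

(b) By \cite[Theorem 1.2]{BBP}, a weak transport problem with $\nu\in\cP_1(\R^d)$ has a minimizer whenever its cost is non-negative, lower semi-continuous on $\R^d\times(\cP_1(\R^d),W_1)$, and convex in the second variable. This applies to $(x,\eta)\mapsto\theta(x-\int y\,d\eta)$. The barycentric map $T(x)=\E[Y|X=x]$ depends linearly on the plan. Since $\theta$ is strictly convex, $T$ is the same for all minimizers.

Let $\pi$ be a minimizer and $z(x)=\nabla\theta(x-T(x))$. We must show that the support $\Gamma$ of the law of $(z(X),Y)$ satisfies \eqref{eq:cm}. Take $(z_i,y_i)\in\Gamma$, $1\le i\le n$, and $\eps>0$. Let $\pi_i$ be $\pi$ conditioned on
\[
A_i=\{(x,y):|z(x)-z_i|<\eps,\ |y-y_i|<\eps\},
\]
and let $\mu_i,\nu_i$ be its marginals. Put $\zeta=\sum_i(\mu_i\otimes\nu_{i+1}-\pi_i)$. For small $t>0$, the measure $\pi+t\zeta$ belongs to $C(\mu,\nu)$. Its barycentric map is $T+tH$, where $\int g\cdot H\,d\mu=\int g(x)\cdot y\,d\zeta$ for all bounded Borel $g$.

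The function $H$ is bounded, because $\mu_i\le\mu/\pi(A_i)$ and $\nu_i$ has bounded support. It vanishes outside a set on which $z$ is bounded. On that set $x-T(x)$ is bounded too, since $|\nabla\theta(u)|\ge\theta(u)/|u|$. We may therefore differentiate the cost at $t=0^+$, and optimality gives
\[
\int z(x)\cdot y\,d\zeta(x,y)=\int z\cdot H\,d\mu\le0.
\]
Letting $\eps\to0$ gives \eqref{eq:cm}.
\end{proof}

\begin{lem}\label{lem:closed}
Let $\mu_n\to\mu$ weakly and $\nu_n\to\nu$ in $(\cP_1(\R^d),W_1)$. Let $(X_n,Y_n)$ be calibrated couplings of $\mu_n$ and $\nu_n$. Then a subsequence of $(X_n,\E[Y_n|X_n],Y_n)$ converges in law to $(X,\E[Y|X],Y)$, where $(X,Y)$ is a calibrated coupling of $\mu$ and $\nu$.
\end{lem}

\begin{proof}
The $Y_n$ are uniformly integrable, and so are the $M_n=\E[Y_n|X_n]$. Along a subsequence, $(X_n,M_n,Y_n)$ converges in law to some $(X,M,Y)$. For bounded continuous $g$, the identity $\E[(Y_n-M_n)g(X_n,M_n)]=0$ passes to the limit. Hence $\E[Y|X,M]=M$.

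Put $Z_n=\nabla\theta(X_n-M_n)$ and $Z=\nabla\theta(X-M)$. Then $(Z_n,Y_n)\to(Z,Y)$ in law. Each point of the support of the limit law is a limit of points of the supports of the laws of $(Z_n,Y_n)$. So this support satisfies \eqref{eq:cm}, and $Z\in\partial f(Y)$ a.s.\ for some potential $f$.

Lemma \ref{lem:face} with $\mathcal G=\sigma(X,M)$ gives $\nabla\theta(X-M)\in\partial f(M)$, that is, $M=T_f(X)$. Thus $M$ is a function of $X$, and $M=\E[Y|X]$.
\end{proof}

\begin{proof}[Proof of Items (a) and (c) of Theorem \ref{thm:main}]
Approximate $\mu$ weakly by compactly supported measures $\mu_n$. The independent coupling shows that $\Tb_\theta(\nu|\mu_n)<\infty$. Item (a) now follows from Proposition \ref{prop:basic} and Lemma \ref{lem:closed}.

For (c), let $f$ calibrate an optimal coupling. The first assertion follows from Proposition \ref{prop:basic}. Let $(X,X')$ be a coupling of $\mu$ and some $\eta\in B_\nu$. By Strassen's theorem, on a larger probability space there is $Y\sim\nu$ with $\E[Y|X,X']=X'$. Then
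\[
\E[\theta(X-X')]\ge\E[\theta(X-\E[Y|X])]\ge\Tb_\theta(\nu|\mu).
\]
By strict convexity, both inequalities are equalities if and only if $X'=T_f(X)$ a.s.
\end{proof}

\subsection{Proof of the uniqueness}
The maps $T_f$ are continuous by Theorem \ref{thm:lip}. It is therefore enough to prove that they agree $\mu$-almost everywhere.

\begin{proof}[Proof of Item (d)(i) of Theorem \ref{thm:main}]
Let $q=p/(p-1)\ge2$ and $\alpha=(p-1)/2\le1/2$. The letter $C$ denotes finite constants depending only on $p$, $w$ and $\nu$. From the definition of a weight, for every $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{eq:potter}
w(\lambda r)\le C_\eps\lambda^\eps w(r),\qquad\lambda\ge1,\ r>0.
\end{equation}

\noindent\textit{Step 1 - A stochastic inequality.}
For $i=1,2$, let $(X,Y_i)$ be a coupling calibrated by $f_i$. By gluing, we may assume that both have the same $X$. Put $M_i=\E[Y_i|X]$ and $Z_i=\nabla\theta_p(X-M_i)$. Define
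\[
b=|Z_1-Z_2|,\qquad c=f_2^*(Z_2)-f_1^*(Z_1),\qquad U_i=c+(Z_1-Z_2)\cdot Y_i.
\]
The variables $b$ and $c$ are a.s.\ finite functions of $X$. Our aim is to show that $b=0$.

Both potentials are finite $\nu$-a.e., so $h=f_1-f_2$ is defined $\nu$-a.e. We have $f_i(y)\ge Z_i\cdot y-f_i^*(Z_i)$ for all $y$, with equality at $y=Y_i$. Hence $h(Y_1)\le U_1$ and $h(Y_2)\ge U_2$. Since $h(Y_1)$ and $h(Y_2)$ have the same law,
\begin{equation}\label{eq:sto}
\E[\psi(U_2)-\psi(U_1)]\le0\qquad\text{for every bounded non-decreasing }\psi.
\end{equation}
On the other hand $X-M_i=|Z_i|^{q-2}Z_i$. The standard monotonicity inequality for $z\mapsto|z|^{q-2}z$, $q\ge2$, gives
\begin{equation}\label{eq:drift}
A:=\E[U_2-U_1|X]=(Z_1-Z_2)\cdot(M_2-M_1)\ge2^{2-q}b^q.
\end{equation}
Here and below, conditional expectations are integrals against the regular conditional law of $(Y_1,Y_2)$ given $X$. The variable $U_2-U_1$ need not be integrable, so we cannot simply take $\psi=\Id$ in \eqref{eq:sto}.

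\medskip
\noindent\textit{Step 2 - A conditional scale.}
Put
\[
R=1+|Y_1|+|Y_2|,\qquad\sigma=\E[R^{1+\alpha}|X]^{1/(1+\alpha)}\ge1.
\]
By \eqref{eq:tail}, $\PP(R>r)\le Cr^{-p}w(r)^{p-1}$ for all $r>0$. Summing over dyadic intervals, and using \eqref{eq:potter} and $1+\alpha<p$, we get
\[
\E[R^{1+\alpha}\one_{R>r}]\le Cr^{1+\alpha-p}w(r)^{p-1}.
\]
Since $\sigma^{1+\alpha}\le(r/2)^{1+\alpha}+\E[R^{1+\alpha}\one_{R>r/2}|X]$, Markov's inequality yields
\begin{equation}\label{eq:sigma}
\PP(\sigma\ge r)\le Cr^{-p}w(r)^{p-1},\qquad r>0.
\end{equation}
In particular $\sigma$ is integrable. Moreover $A\le b\sigma$, so \eqref{eq:drift} gives $b^{q-1}\le C\sigma$. Consequently
\begin{equation}\label{eq:b}
b\sigma\le C\sigma^p.
\end{equation}

\medskip
\noindent\textit{Step 3 - The truncation.}
Let $I(t)=\int_1^{\max(t,1)}\frac{dr}{rw(r)}$ and $0<\delta<1$. By \eqref{eq:test}, there is a finite $t_\delta$ with $I(t_\delta)=1/\delta$. Define
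\[
\chi(t)=\max(1-\delta I(t),0),\qquad\psi_\delta(u)=\int_0^u\chi(|v|)^q\,dv,
\]
and $\Delta_\delta=\E[\psi_\delta(U_2)-\psi_\delta(U_1)|X]$. The function $\psi_\delta$ is non-decreasing, $1$-Lipschitz and bounded by $t_\delta$. It tends pointwise to the identity as $\delta\to0$. By \eqref{eq:sto} and dominated convergence,
\begin{equation}\label{eq:Delta}
\E[\Delta_\delta]\le0,\qquad|\Delta_\delta|\le\min(b\sigma,2t_\delta),\qquad\lim_{\delta\to0}\Delta_\delta=A\quad\text{a.s.}
\end{equation}
We claim that
\begin{equation}\label{eq:key}
\Delta_\delta\ge-2\sigma-CV_\delta,\qquad\text{where }V_\delta=\Big(\frac{\delta\sigma}{w(\sigma)}\Big)^p\one_{\sigma\le t_\delta}.
\end{equation}
This bound does not involve $c$, which is why no assumption on $\mu$ is needed.

If $b\le1$ or $\sigma>t_\delta$, then \eqref{eq:key} follows from \eqref{eq:Delta}. So fix a value of $X$ for which $b>1$ and $\sigma\le t_\delta$. Put
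\[
t=\max(|c|,b\sigma)\ge\sigma,\qquad\beta=\frac{\delta}{w(t)}\le\frac\delta{w(\sigma)}\le1.
\]
We compare $\psi_\delta$ with a linear function of slope $\chi(t)^q$. For all $s>0$,
\[
|\chi(s)-\chi(t)|\le\delta\Big|\int_s^t\frac{dr}{rw(r)}\Big|\le C\beta\max\Big(\frac st,\frac ts\Big)^{\alpha/q}.
\]
Here we used the monotonicity of $w$ if $s\ge t$, and \eqref{eq:potter} with $\eps=\alpha/q$ if $s<t$. Since $|x^q-y^q|\le C(y^{q-1}|x-y|+|x-y|^q)$ for $x,y\ge0$, and $\chi^{q-1}\le\chi$, it follows that
\[
|\chi(s)^q-\chi(t)^q|\le C\big(\chi(t)\beta+\beta^q\big)\max\Big(\frac st,\frac ts\Big)^{\alpha}.
\]
Both $U_1$ and $U_2$ lie in $[c-\ell,c+\ell]$, where $\ell=b\max(R,\sigma)$. Therefore
\begin{equation}\label{eq:rem}
\big|\psi_\delta(U_2)-\psi_\delta(U_1)-\chi(t)^q(U_2-U_1)\big|\le C\big(\chi(t)\beta+\beta^q\big)J,
\end{equation}
with
\[
J=\int_{c-\ell}^{c+\ell}\Big[\Big(\frac{|u|}t\Big)^\alpha+\Big(\frac t{|u|}\Big)^\alpha\Big]du.
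\]
On this interval, $|u|/t\le1+\ell/(b\sigma)\le2\ell/(b\sigma)$. Distinguishing the cases $|c|\ge2\ell$ and $|c|<2\ell$, we also find
\[
\int_{c-\ell}^{c+\ell}|u|^{-\alpha}du\le C\ell\max(|c|,\ell)^{-\alpha}\le C\ell\,t^{-\alpha}.
\]
Hence
\[
J\le C\ell\Big(\frac{\ell}{b\sigma}\Big)^\alpha=Cb\,\sigma^{-\alpha}\max(R,\sigma)^{1+\alpha}.
\]
By the definition of $\sigma$, this gives $\E[J|X]\le Cb\sigma$. We now take conditional expectations in \eqref{eq:rem} and use \eqref{eq:drift}:
\[
\Delta_\delta\ge2^{2-q}(\chi(t)b)^q-C(\chi(t)b)(\beta\sigma)-C\beta^qb\sigma.
\]
By Young's inequality, the sum of the first two terms is at least $-C(\beta\sigma)^p$. So is the third term, by \eqref{eq:b} and $\beta^q\le\beta^p$. This proves \eqref{eq:key}.

\medskip
\noindent\textit{Step 4 - Conclusion.}
By \eqref{eq:sigma}, with sums over the integers $n\ge0$ such that $2^n\le t_\delta$,
\[
\E[V_\delta]\le\delta^p\sum_n\frac{2^{(n+1)p}}{w(2^n)^p}\,\PP(\sigma\ge2^n)\le C\delta^p\sum_n\frac1{w(2^n)}\le C\delta^p\big(1+I(t_\delta)\big).
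\]
The right-hand side equals $C(\delta^p+\delta^{p-1})$, which tends to $0$. We apply Fatou's lemma to the non-negative variables $\Delta_\delta+2\sigma+CV_\delta$. With \eqref{eq:Delta}, it gives $\E[A+2\sigma]\le\E[2\sigma]<\infty$. By \eqref{eq:drift}, $b=0$ a.s. Hence $M_1=M_2$, that is, $T_{f_1}=T_{f_2}$ $\mu$-a.e.
\end{proof}

\begin{proof}[Proof of Item (d)(ii) of Theorem \ref{thm:main}]
The independent coupling has finite cost. Let $(X,Y)$ be calibrated by $f$, and let $y_0$ be such that $f(y_0)<\infty$. By \eqref{eq:slack},
\[
\E[f(Y)|X]\le Qf(X)\le f(y_0)+\theta_p(X-y_0),
\]
and the right-hand side is integrable. Since $f$ has an affine minorant, it follows that $f\in L^1(\nu)$ and $Qf\in L^1(\mu)$. By Proposition \ref{prop:basic}, $(X,Y)$ is optimal, so $T_f$ is determined $\mu$-a.e. The duality formula is obtained by taking expectations in \eqref{eq:slack}.
\end{proof}

\begin{proof}[Proof of Item (d)(iii) of Theorem \ref{thm:main}]
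Let $(X,Y)$ be calibrated by $f$, and put $T=T_f$ and $D=\Id-T$. By \eqref{eq:prox}, the increments of $T$ and $D$ never have opposite signs. So both functions are non-decreasing. Let $x(\cdot)$ and $y(\cdot)$ be the quantile functions of $\mu$ and $\nu$. Since $T_\#\mu\leqc\nu$, the function
\[
G(u)=\int_0^u\big(T(x(s))-y(s)\big)\,ds
\]
is non-negative and vanishes at $0$ and $1$.

Suppose that $D(x(u_1))<D(x(u_2))$. The event $B=\{D(X)\le D(x(u_1))\}$ has a probability $u\in[u_1,u_2]$. The values of $X$ on $B$ are below its values outside $B$. By the monotonicity of $\partial f$, the same holds for $Y$, up to null sets and with ties allowed. Thus $G(u)=\E[(T(X)-Y)\one_B]=0$. This shows that $D\circ x$ is constant on every interval on which $G>0$.

Now take two maps $T_1,T_2$, with associated functions $D_i,G_i$. On a connected component of $\{G_1>G_2\}$ we have $G_1>0$. So $(G_1-G_2)'=D_2\circ x-D_1\circ x$ is non-decreasing there. Then $G_1-G_2$ is convex and positive on this interval and vanishes at its ends, which is impossible. By symmetry $G_1=G_2$, and so $T_1=T_2$ $\mu$-a.e.
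\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stab}]
By Lemma \ref{lem:closed} and uniqueness, every subsequence of $(\Id,T_n)_\#\mu_n$ has a further subsequence converging weakly to $(\Id,T)_\#\mu$. So the whole sequence converges. The variables $T_n(X_n)=\E[Y_n|X_n]$ are uniformly integrable, hence their laws converge in $W_1$.
\end{proof}

\end{document}
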